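\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}{\bf Claim}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\Exh{{\rm Exh}}
\def\diam{{\rm diam}}

\begin{document}

\title[On hereditarily indecomposable equivalence relations]{On hereditarily indecomposable equivalence relations and the basis problem for TSI Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{03E15, 22A05, 46B03}
\keywords{Borel reduction, TSI Polish group, turbulence, P-ideal, hereditarily indecomposable}

\begin{abstract}
Call a Borel equivalence relation hereditarily indecomposable (HI) if it is not essentially countable, but in every product $E'\times E''$ Borel reducible to it one factor is essentially countable. We prove two results:
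\begin{enumerate}
\item There is a separable Banach space $X\subseteq\R^\omega$ such that the turbulent $K_\sigma$ relation $\R^\omega/X$ is HI. Every relation below it that is induced by a Borel ideal, or is a $c_0$-equality, reduces to $E_0$. So ideals and $c_0$-equalities do not form a basis for turbulence.
\item Let $E$ be Borel reducible to a Borel orbit equivalence relation of a TSI Polish group. If $E$ is not essentially countable, then it lies above $E_0^\omega$, above the relation induced by a tall $F_\sigma$ P-ideal, or above an HI relation. None of the three alternatives can be omitted.
\end{enumerate}
These are analogues, for Borel reducibility, of the Gowers--Maurey space and of Gowers' dichotomy.
\end{abstract}
\maketitle

\section{Introduction}

A central aim of the theory of Borel reducibility is to explain the complexity of an equivalence relation by finding a canonical relation below it. This article pursues that aim for relations induced by \textit{TSI Polish groups}, the Polish groups whose topology is given by a two-sided invariant metric.

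Ding and Zheng~\cite{DZ,DZtsi} attached to each Polish group $G$ the relation $E(G)=G^\omega/c(G)$, where $c(G)$ is the group of convergent sequences. They showed that, for many TSI groups, its Borel complexity retains the structure of $G$. For example:

\begin{theorem}[Ding--Zheng~{\cite[Theorem 1.10]{DZtsi}}]
For separable Banach spaces $X'$ and $X$, where $X$ has no subspace isomorphic to $c_0$, we have $E(X')\le_BE(X)$ exactly when $X'$ embeds isomorphically into $X$.
\end{theorem}

If $X$ is the hereditarily indecomposable space of Gowers and Maurey~\cite{GM}, it follows that $E(X')\times E(X'')\not\le_BE(X)$ for all infinite dimensional $X',X''$. This, however, compares $E(X)$ only with relations of the same special form, as does the gap between $E_0^\omega$ and $\R^\omega/c_0$ found in~\cite[Theorem 1.3]{DZtsi}. Against arbitrary relations the indecomposability disappears, because $E(X)$ lies above $E_0^\omega\sim_BE_0^\omega\times E_0^\omega$.

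The comparison with arbitrary relations is the \textit{basis problem}: describe a family of relations such that every Borel equivalence relation that is not essentially countable lies above one of them. The dichotomies of Kechris--Louveau~\cite{KL}, Hjorth~\cite{Hj} and Hjorth--Kechris~\cite{HK} single out $E_1$, $E_2\sim_B\R^\omega/l_1$ and $E_0^\omega$. Farah~\cite{F1} and Veli\v ckovi\'c~\cite{V} showed, using ideals built from Tsirelson's space, that these three do not suffice. Farah~\cite{F2,F3} then proved that turbulent actions have no finite basis, and made a systematic study of $c_0$-equalities. Ma~\cite{Ma} showed that any basis for the Schauder equivalence relations of~\cite{Ding} has size continuum. For TSI groups, Greb\'ik~\cite{Gr2} found a basis for non-classifiability by countable structures. It consists of relations given by uniform Borel pseudometrics, a common generalization of submeasures and $c_0$-equalities.

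The obstructions to a small basis in these works all come from ideals, $c_0$-equalities or unconditional bases. Moreover, the relations $E_I$ induced by Borel ideals are cofinal among Borel equivalence relations, by Rosendal~\cite{R}. It is therefore natural to ask whether ideals and $c_0$-equalities together form a basis. We show that they do not, and we identify what is missing.

\begin{definition}
A Borel equivalence relation $E$ is \textit{hereditarily indecomposable} (HI) if it is not essentially countable and, whenever $E'\times E''\le_BE$, one of $E',E''$ is essentially countable.
\end{definition}

\begin{theorem}\label{A}
There is a separable Banach space $X\subseteq\R^\omega$, with the unit vectors as a boundedly complete basis, such that the turbulent $K_\sigma$ equivalence relation $\R^\omega/X$ is HI.
\end{theorem}

\begin{corollary}\label{B}
Let $E$ be a $c_0$-equality, or $E=E_I$ for a Borel ideal $I$. If $E$ is Borel reducible to an HI relation, then $E\le_BE_0$. In particular, these relations do not form a basis for turbulence, even for actions of Banach spaces.
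\end{corollary}

Our second theorem says that, for TSI groups, hereditary indecomposability is the only obstruction to finding an ideal.

\begin{theorem}[Basis Theorem]\label{C}
Let $H$ be a TSI Polish group, $Y$ a Polish $H$-space such that $E_H^Y$ is Borel, and $E\le_BE_H^Y$. Then $E$ is not essentially countable iff at least one of the following holds:
\begin{enumerate}
\item $E_0^\omega\le_BE$;
\item $E_I\le_BE$ for some tall $F_\sigma$ P-ideal $I$;
\item some HI relation is Borel reducible to $E$.
\end{enumerate}
\end{theorem}

There is no restriction on the Borel rank of $E$, on the stabilizers, or on the small subgroups of $H$. In particular, the theorem applies to everything below $E(G)$ for every TSI Polish group $G$. By~\cite{HK}, \cite{Hj} and Theorem~\ref{A}, the relations $E_0^\omega$, $E_2$ and $\R^\omega/X$ satisfy only (1), only (2) and only (3), respectively.

Several ideas are borrowed. The space $X$ follows the scheme of Schlumprecht~\cite{Sch} and Gowers--Maurey~\cite{GM}, with the coding of Maurey--Rosenthal~\cite{MR}. The new difficulty is that a Borel reduction supplies only \textit{sums} of given blocks, and not their scalar multiples. We need a norm for which the usual averages can be found at every prescribed scale without rescaling (Lemma~\ref{average}). Proposition~\ref{gowers} adapts Maurey's proof~\cite{Mau} of Gowers' dichotomy~\cite{Go}. Theorem~\ref{cube} is a variant of results of Miller~\cite{Mi} and Greb\'ik~\cite{Gr1} on lacunary sections. The transfinite sequence of metrics in section~5 is modelled on Solecki's analysis of Polishable subgroups~\cite{S2}.

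The article has the following plan. Section 2 collects notation and a lemma on additive maps. Section 3 characterizes essential countability by means of cubes. In section 4 we prove Theorem~\ref{A} and Corollary~\ref{B}. Section 5 contains the Exactness Theorem, which is the technical core of the Basis Theorem. Section 6 completes the proof of Theorem~\ref{C}.

\section{Preliminaries}

Our references for descriptive set theory are~\cite{Gao,Kan,Kec}. Equivalence relations live on nonempty Polish spaces. A relation is \textit{essentially countable} if it is Borel reducible to a countable Borel equivalence relation. We use the following criterion~\cite[Lemma 7.6.1]{Kan}: a Borel equivalence relation is essentially countable if some Borel map takes countably many values on each class, and disjoint sets of values on distinct classes.

We identify $2^\omega$ with $P(\omega)$. Ideals on $\omega$ are proper and contain the finite sets, and $\xi E_I\eta$ means $\xi\triangle\eta\in I$. An ideal is \textit{tall} if every infinite set has an infinite subset in it. By Solecki~\cite{S1}, the analytic P-ideals are the ideals
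$$\Exh(\mu)=\{B:\lim_m\mu(B\setminus m)=0\}$$
with $\mu$ a lower semicontinuous submeasure. Also by~\cite{S1}, if a Borel ideal $I$ is not a P-ideal then $E_1\le_BE_I$, and if it is a P-ideal but not $F_\sigma$ then $E_0^\omega\le_BE_I$. If $I$ is a tall analytic P-ideal, then $E_I$ is turbulent and hence not essentially countable (cf.~\cite{HjB,Kan}). A \textit{$c_0$-equality} is a relation $\lim_nd_n(x(n),y(n))=0$ on a product of finite metric spaces.

\begin{definition}
A sequence $(r_n)$ of nonnegative reals is \textit{rich on} $A\subseteq\omega$ if for each $t>0$ there is an $s>0$ such that $s<r_n<t$ for infinitely many $n\in A$. \textit{Rich} means rich on $\omega$.
\end{definition}

Call $B\subseteq A$ \textit{null} if it is finite or $r_n\to0$ on $B$. The sequence fails to be rich on $A$ iff some null set contains every null set modulo a finite set. So richness depends only on the family of null sets.

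Let $\Sigma$ be $2$ or $\R$. A \textit{word} is a function from a finite interval of $\omega$ to $\Sigma$, and juxtaposition denotes concatenation. Following Farah~\cite{F3}, a map $T:2^\omega\to\Sigma^\omega$ is \textit{additive} if
$$T(\xi)=a_0^{\xi(0)}a_1^{\xi(1)}a_2^{\xi(2)}\cdots,$$
where $a_n^0,a_n^1$ are words on the $n$th of a sequence of consecutive nonempty intervals. The pairs $(a_n^0,a_n^1)$ are the \textit{edges} of $T$. We allow \textit{degenerate} edges, with $a_n^0=a_n^1$. To \textit{freeze} an edge is to replace it by $(a_n^0,a_n^0)$. Any sequence of pairs of words on successive intervals defines an additive map, once the gaps are filled with degenerate edges.

A \textit{face map} is an additive map of the form $\iota(\xi)=w_0\xi(0)w_1\xi(1)\cdots\in2^\omega$. Let $n_j$ be the position of $\xi(j)$. For $a\in2^j$, call $p_a=w_0a(0)\cdots a(j-1)w_j$ a $j$th \textit{stem}. We construct face maps by choosing $w_0,w_1,\ldots$ in turn, as in~\cite{DH,F3}, and call this \textit{stabilization}. Fix an $E_0$-invariant dense $G_\delta$ set $C\subseteq2^\omega$; every comeager set contains one. By lengthening $w_j$ we can achieve each of the following:
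\begin{itemize}
\item the cylinders of the $j$th stems lie in the $j$th dense open set defining $C$, so that in the end $\iota$ maps into $C$;
\item finitely many given continuous functions on $\{z:p_az\in C\}$, with values in metric spaces, have small oscillation;
\item $n_j$ lies in a prescribed infinite set $A_j$.
\end{itemize}
The first two properties persist under further lengthening. By the third, any countably many sequences that are rich on given sets can be kept rich on the intersections of these sets with $\{n_j:j\in\omega\}$. We then say that the stabilization \textit{respects richness}.

\begin{definition}
A \textit{block metric} $D$ on $\Sigma^\omega$ assigns to each finite interval a continuous pseudometric on the words on that interval, so that for adjacent intervals
$$\max\{D(u,v),D(u',v')\}\le D(uu',vv')\le D(u,v)+D(u',v').$$
We extend $D$ to infinite intervals by taking suprema, and put
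$$xE_Dy\iff\lim_mD(x|[m,\infty),y|[m,\infty))=0.$$
For additive $T$, let $|T|_n=D(a_n^0,a_n^1)$, and let $E_T$ be the pullback of $E_D$ under $T$. We call $T$ rich (on $A$) if $(|T|_n)$ is.
\end{definition}

The next lemma is a version of~\cite[Lemma 6.9]{DZ} with control of the free coordinates.

\begin{lemma}\label{additive}
Let $\psi:2^\omega\to\Sigma^\omega$ be a Borel homomorphism from $E_0$ to $E_D$, and let $A_j\subseteq\omega$ be infinite. There are a face map $\iota$ with $n_j\in A_j$ and an additive map $T$ such that $\psi\iota(\xi)\,E_D\,T(\xi)$ for all $\xi$.
\end{lemma}

\begin{proof}
Take $C$ on which $\psi$ is continuous. We stabilize and choose $0=m_0<m_1<\cdots$ so that, for $a,b\in2^j$ and all tails $z,z'$ giving points of $C$,
$$D\big(\psi(p_az)|[m_j,\infty),\psi(p_bz)|[m_j,\infty)\big)\le2^{-j},$$
$$D\big(\psi(p_az)|m_j,\psi(p_az')|m_j\big)\le2^{-j}.$$
The first condition is relatively closed in $z$, and for each $z$ it holds for all large $m_j$. By the Baire category theorem it holds for a single $m_j$ after lengthening $w_j$. The second then follows by continuity, after a further lengthening. Put $a_j^i=\psi\iota(0^ji0^\infty)|[m_j,m_{j+1})$. Then $\psi\iota(\xi)|[m_j,m_{j+1})$ is within $2^{-j}+2^{-j-1}$ of $a_j^{\xi(j)}$, and these errors are summable.
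\end{proof}

\section{Cubes and essential countability}

In sections 3, 5 and 6, $H$ is a TSI Polish group, and $\|h\|$ is the distance from $h$ to $1_H$ in a compatible two-sided invariant metric, which is complete. We fix a countable dense subgroup $\Gamma$ and a Polish $H$-space $Y$ such that $F=E_H^Y$ is Borel. Put
$$d(x,y)=\inf(\{1\}\cup\{\|h\|:hx=y\}).$$
This is a complete $H$-invariant metric whose topology refines that of $Y$. It is Borel by~\cite[Theorem 7.1.2]{BK}. Orbits are $d$-clopen and $d$-separable, and $h\mapsto hx$ is continuous and open onto $(Hx,d)$.

Call a pseudometric $\rho\le d$ on $Y$ \textit{admissible} if it is Borel and $H$-invariant. For $\phi:2^\omega\to Y$ and binary words $u,v$ on $[m,n)$, put
$$\rho_\phi(u,v)=\sup_{a,z}\rho(\phi(auz),\phi(avz)),$$
where $a$ ranges over $2^m$ and $z$ over all tails. We say that $\phi$ is \textit{$\rho$-regular} if there are $\varepsilon_m\to0$ such that this supremum always exceeds the corresponding infimum by at most $\varepsilon_m$.

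\begin{definition}
A \textit{cube} is a continuous $d$-regular homomorphism $\phi:2^\omega\to Y$ from $E_0$ to $F$. Let $E_\phi$ be the pullback of $F$ under $\phi$, and put
$$|\phi|_n=\sup_{\xi\triangle\eta=\{n\}}d(\phi\xi,\phi\eta),\qquad\diam\,\phi=\sup_{\xi E_0\eta}d(\phi\xi,\phi\eta).$$
We call $\phi$ rich (on $A$) if $(|\phi|_n)$ is. A \textit{subcube} of $\phi$ is a map $\phi T$ with $T:2^\omega\to2^\omega$ additive.
\end{definition}

Subcubes inherit $\rho$-regularity, so they are cubes. Moreover $0\le d_\phi(a_n^0,a_n^1)-|\phi T|_n\to0$.

\begin{lemma}\label{regular}
Let $\psi:2^\omega\to Y$ be a Borel homomorphism from $E_0$ to $F$, let $C$ be comeager, and let $A_j\subseteq\omega$ be infinite. Given countably many admissible pseudometrics, there is a face map $\iota$ into $C$, with $n_j\in A_j$, such that $\psi\iota$ is a cube and is regular for each of them.
\end{lemma}

\begin{proof}
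List the pseudometrics together with $d$. For words $p,p'$ of the same length, consider the Borel functions $z\mapsto\rho(\psi(pz),\psi(p'z))$, and for each $j$ the function sending $z$ to the first $h\in\Gamma$ with $d(\psi(pz),h\psi(p'z))<2^{-j}$. Shrink $C$ so that $\psi$ and all these functions are continuous. Stabilization gives $\phi=\psi\iota$ such that, for $a,b\in2^j$:
\begin{enumerate}
\item[(i)] some $h_a\in\Gamma$ satisfies $d(\phi(az),h_a\phi(0^jz))<2^{-j}$ for all $z$;
\item[(ii)] $z\mapsto\rho(\phi(az),\phi(bz))$ has oscillation at most $2^{-j}$, for the first $j$ pseudometrics $\rho$.
\end{enumerate}
Let $u,v$ be words on $[m,n)$ with $m$ large. By (i) and invariance, changing $a$ changes $\rho(\phi(auz),\phi(avz))$ by at most $4\cdot2^{-m}$. By (ii), changing $z$ changes it by at most $2^{-n}$.
\end{proof}

\begin{lemma}\label{null}
Let $\phi$ be a cube, $B\subseteq\omega$ infinite, $\xi\in2^\omega$, and $\Phi=\{\eta:\eta\triangle\xi\subseteq B\}$.
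\begin{enumerate}
\item If $\sum_{n\in B}|\phi|_n<\infty$, then $\Phi$ lies in one $E_\phi$-class.
\item If an $E_\phi$-class is nonmeager in $\Phi$, then $|\phi|_n\to0$ on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Changing the coordinates of $\xi$ one at a time gives a $d$-Cauchy sequence. It converges in the orbit of $\phi\xi$, and $\phi$ is continuous.

(2) Given $\varepsilon>0$, the preimage of some $d$-ball of radius $\varepsilon$ is comeager in a nonempty relatively open subset of $\Phi$. For all large $n\in B$, it contains two points that differ exactly at $n$. By regularity, $|\phi|_n\le2\varepsilon+\varepsilon_n$.
\end{proof}

Thus $|\phi|_n\to0$ on $A$ iff every infinite subset of $A$ has an infinite subset $B$ such that $P(B)$ lies in one $E_\phi$-class. The same clearly holds for $|T|_n$ and $E_T$, when $T$ is an additive map into a space with a block metric. So we have:

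\begin{corollary}\label{intrinsic}
For cubes and additive maps alike, richness on $A$ is determined by the restriction of the induced equivalence relation to $P(A)$.
\end{corollary}

\begin{theorem}\label{cube}
A relation $E\le_BF$ is not essentially countable iff $E_\phi\le_BE$ for some rich cube $\phi$.
\end{theorem}

\begin{proof}
$(\Leftarrow)$. Suppose $\phi$ is rich and $\sigma$ is a Borel reduction of $E_\phi$ to a countable Borel equivalence relation. Let $\sigma$ be continuous on an $E_0$-invariant dense $G_\delta$ set $C$. Choose infinite sets $A_k\subseteq[k,\infty)$ on which $|\phi|_n$ is less than $2^{-k}$ and bounded away from $0$. Put
$$C_k=\{\xi\in C:\exists n\in A_k\,(\sigma(\xi\triangle\{n\})\ne\sigma(\xi))\}.$$
This set is open in $C$. Suppose it misses the cylinder of a word $p$, and let $B=A_k\setminus|p|$. By the Kuratowski--Ulam theorem, $C$ is comeager in some set $\Phi=\{\eta:\eta\triangle\xi\subseteq B\}$ inside that cylinder. On $C\cap\Phi$, the map $\sigma$ is continuous and invariant under finite changes, hence constant. This contradicts Lemma~\ref{null}(2).

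So $\bigcap_kC_k$ contains an $E_0$-invariant dense $G_\delta$ set $C'$. Fix $\xi\in C'$. The points of $C'$ at finite distance from $\xi$ in the metric $\sum_{n\in\eta\triangle\eta'}(|\phi|_n+2^{-n})$ form a completely metrizable space, contained in one $E_\phi$-class. On this space $\sigma$ is continuous and nowhere locally constant. So it takes uncountably many values, which is absurd.

$(\Rightarrow)$. Let $\theta:Z\to Y$ reduce $E$ to $F$, and let $A$ be the saturation of $\theta(Z)$. By relativizing, assume that $Y$ is recursively presented, $A$ is $\Sigma^1_1$, and $d$, the norm on $\Gamma$ and the action of $\Gamma$ are $\Delta^1_1$. For rationals $0<s<t<1$, call $U\subseteq Y$ \textit{$(s,t)$-free} if
$$\forall x\in U\,\forall h\in\Gamma\,\big((\|h\|<t\wedge hx\in U)\Rightarrow d(hx,x)\le s\big).$$
Let $Y_{s,t}$ be the union of the $\Delta^1_1$ $(s,t)$-free sets. It is Borel, $\Gamma$-invariant, and $\Pi^1_1$ uniformly in $s,t$. By the first reflection theorem, it contains every $\Sigma^1_1$ $(s,t)$-free set. Put $Y_t=\bigcap_{s<t}Y_{s,t}$.

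\smallskip
\textit{Case 1: $A\subseteq\bigcup_tY_t$.} We show that $E$ is essentially countable. Enumerate the $\Delta^1_1$ sets as $(S_j)$. Let $O_j$ be the set of $y$ such that $S_j$ is comeager in some $d$-neighborhood of $y$. It is $d$-open, and it is Borel, being a countable union of Vaught transforms of $S_j$.

If $S_j$ is $(s,t)$-free, then no $y,y'\in O_j$ satisfy $s<d(y,y')<t$. Indeed, otherwise some $h\in\Gamma$ with $\|h\|<t$ satisfies $hy\in O_j$ and $d(hy,y)>s$. These conditions are $d$-open in $y$, so we could also have $y,hy\in S_j$. Consequently, if $S_i$ is $(t/4,t)$-free, then $d\le t/4$ is an equivalence relation on $O_i$. Its classes, which we call \textit{clusters}, are $d$-open, so each orbit contains only countably many.

Let $x\in A$. Some $Y_t$ is nonmeager in $(Hx,d)$, and hence comeager by $\Gamma$-invariance. Take the first such $t$. Then take the first $(i,g)\in\omega\times\Gamma$ such that $S_i$ is $(t/4,t)$-free and $gx\in O_i$, and let $M(x)$ be the cluster of $gx$. Define
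$$\sigma(x)=(t,\{j:O_j\cap M(x)\ne\emptyset\}).$$
Since the intersections can be tested on $\Gamma x$, the map $\sigma\theta$ is Borel. It takes countably many values on each class.

Suppose $\sigma(x)=\sigma(y)$. Choose $y'\in M(y)\cap Y_t$ generically, so that $y'\in S_j$ implies $y'\in O_j$ for all $j$. Choose decreasing sets $S_{j_n}\ni y'$, for $n\ge1$, that are $(2^{-n}t,t)$-free and whose diameters in $Y$ tend to $0$. The sets $O_{j_n}\cap M(x)$ are nonempty and decreasing, and have $d$-diameter at most $2^{-n}t$. Pick $x_n\in S_{j_n}\cap O_{j_n}\cap M(x)$. Then $(x_n)$ is $d$-Cauchy and tends to $y'$ in $Y$, so $xFy$. The criterion of section 2 applies.

\smallskip
\textit{Case 2: $A\setminus\bigcup_tY_t\ne\emptyset$.} The set $\Omega=\{y:\omega_1^y=\omega_1^{\rm CK}\}$ is $\Sigma^1_1$ and $\Gamma$-invariant, and meets every nonempty $\Sigma^1_1$ set. In the Gandy--Harrington topology it is Polish, and its $\Sigma^1_1$ subsets are clopen (cf.~\cite{Gao}). Fix a complete metric for this topology. Let $(k_n)$ list each positive integer infinitely often, and put $U_0=\Omega\cap A\setminus\bigcup_tY_t$.

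Suppose a nonempty $\Sigma^1_1$ set $U_n\subseteq U_0$ is given, and let $k=k_n$. If $k$ occurs for the first time, choose $s_k$ with $U_n\not\subseteq Y_{s_k,2^{-k}}$, and remove $Y_{s_k,2^{-k}}$ from $U_n$. In either case $U_n$ is not $(s_k,2^{-k})$-free. So there are $h_n\in\Gamma$ with $\|h_n\|<2^{-k}$ and a nonempty $\Sigma^1_1$ set $U_{n+1}\subseteq U_n\cap h_n^{-1}U_n$ on which $d(h_nx,x)>s_k$. Shrink $U_{n+1}$ so that all sets $h_0^{a(0)}\cdots h_n^{a(n)}U_{n+1}$, for $a\in2^{n+1}$, have diameter at most $2^{-n}$.

Let $\psi(\xi)$ be the unique point of $\bigcap_nh_0^{\xi(0)}\cdots h_n^{\xi(n)}U_{n+1}$. Then $\psi:2^\omega\to A$ is continuous. If $\xi\triangle\eta=\{n\}$, then $s_{k_n}<d(\psi\xi,\psi\eta)<2^{-k_n}$ by invariance of $d$. The Jankov--von Neumann theorem gives a Baire measurable $\pi:2^\omega\to Z$ with $\theta\pi(\xi)F\psi(\xi)$. Apply Lemma~\ref{regular} with $A_j=\{n:k_n=k_j\}$ and a comeager set on which $\pi$ is continuous. The cube $\phi=\psi\iota$ is rich, and $\pi\iota$ reduces $E_\phi$ to $E$.
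\end{proof}

An additive map $T$ \textit{splits} if it is rich both on the even and on the odd numbers, and $E_T$ is the product of an equivalence relation on the even coordinates and one on the odd coordinates.

\begin{lemma}\label{split}
Let $D$ be a block metric with $E_D\le_BF$. If $E'\times E''\le_BE_D$ and neither factor is essentially countable, then some additive map into $(\Sigma^\omega,D)$ splits.
\end{lemma}

\begin{proof}
By Theorem~\ref{cube}, we may assume that $E'=E_{\phi'}$ and $E''=E_{\phi''}$ for rich cubes $\phi',\phi''$. Identify $2^\omega\times2^\omega$ with $2^\omega$, and apply Lemma~\ref{additive} to the reduction. Take the $n_j$ alternately from the two factors, respecting richness. Then $\iota=\iota'\times\iota''$, the cubes $\phi'\iota'$ and $\phi''\iota''$ are rich, and $E_T=E_{\phi'\iota'}\times E_{\phi''\iota''}$. Now use Corollary~\ref{intrinsic}.
\end{proof}

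\section{A hereditarily indecomposable equivalence relation}

In this section we prove Theorem~\ref{A}. The \textit{range} of $x\in c_{00}$ is the least interval containing its support. Vectors are \textit{successive} if the ranges of the nonzero ones are disjoint and increasing. We write $Jx$ for the restriction of $x$ to an interval $J$, and regard $c_{00}$ as acting on itself by the usual pairing. We repeatedly use that, for $m$ successive functionals and $n$ successive vectors, at most $m+n$ pairs have ranges that meet.

\subsection{The space}

Put $N_0=4$ and, for $p\ge1$,
$$Q_p=N_{p-1}^{4p},\qquad N_p=Q_p^2.$$
Note that $Q_p\ge2^{8p}$. Let $\mathcal S=\{4^j:j\ge1\}$ and $\mathcal R=\{2\cdot4^j:j\ge1\}$. Fix an injection $\sigma$ assigning to each $r\in\mathcal S$ and each finite sequence $\vec f$ of rational vectors a number $\sigma(r,\vec f)\in\mathcal R$ with $\sigma(r,\vec f)\ge N_r$.

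We define sets $K_p\subseteq c_{00}$ for $p\ge1$, and $K=\{0\}\cup\{\pm e_n:n\in\omega\}\cup\bigcup_pK_p$, as the least sets obeying the following rules.
\begin{enumerate}
\item[(i)] Let $r\in\mathcal S$ and $l\le N_r$. If $f_1,\ldots,f_l$ are successive and $f_i\in K_{\sigma(r,f_1,\ldots,f_{i-1})}$ for each $i$, then for every interval $J$ the functionals $\pm J(f_1+\cdots+f_l)$ are called \textit{segments of type $r$}.
\item[(ii)] If $k\le N_p$, and $g_1,\ldots,g_k$ are successive, each being an element of $K$ or a segment of some type $r\le2p$, then $2^{-p}(g_1+\cdots+g_k)\in K_p$.
\end{enumerate}
By induction, each $K_p$ is symmetric and closed under restriction to intervals, and its elements have coordinates of modulus at most $2^{-p}$. Each element of $K_p$ is $2^{-p}$ times a sum of at most $N_{2p}^2$ successive elements of $K$. Put
$$\|x\|=\sup_{f\in K}f(x),\qquad|x|_p=\sup_{f\in K_p}f(x).$$
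Then $\|Jx\|\le\|x\|$ and $\|e_n\|=1$. For successive $x_1,\ldots,x_k$ with $k\le N_p$,
\begin{equation}\label{lower}
\Big\|\sum_ix_i\Big\|\ge2^{-p}\sum_i\|x_i\|.
\end{equation}
Let $X=\{x\in\R^\omega:\sup_n\|[0,n)x\|<\infty\}$, a $K_\sigma$ set. By~\eqref{lower}, the tails of each $x\in X$ tend to $0$. So $X$ is a Banach space with boundedly complete basis $(e_n)$, and $\R^\omega/X=E_D$ for the block metric $D(u,v)=\|u-v\|$.

\begin{lemma}\label{tree}
Let $r\in\mathcal R\cup\mathcal S$. Every $f\in K$ is a sum $\sum_\nu c_\nu g_\nu$ of at most $Q_r$ successive terms with $0<c_\nu\le1$, each of one of the following kinds:
\begin{enumerate}
\item[(a)] $g_\nu=\pm e_n$;
\item[(b)] $g_\nu\in K_q$ for some $q\ge r$;
\item[(c)] $g_\nu\in K$ and $c_\nu\le4^{-r}$;
\item[(d)] $r\in\mathcal S$ and $g_\nu$ is a segment of type $r$.
\end{enumerate}
If $f\in K_q$ with $q<r$, we can also have $c_\nu\le2^{-q}$ for all $\nu$.
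\end{lemma}

\begin{proof}
An element of $K_q$ with $q<r$ involves only segments of types less than $2r$, that is, of types at most $r$. Expand it by (ii), and expand the segments of types less than $r$ by (i). This gives at most $N_{r-1}^2$ terms, each with coefficient $2^{-q}\le1/2$. Starting from $f$, repeat this for $2r$ rounds, leaving terms of kinds (a), (b) and (d) untouched. The remaining terms are of kind (c).
\end{proof}

\subsection{Averages at a prescribed scale}

Let $\mathbf u=(u_n)$ be a sequence of successive vectors such that $(\|u_n\|)$ is rich. Let $\langle\mathbf u\rangle$ be the set of sums $u_A=\sum_{n\in A}u_n$ with $A$ finite. Every tail of $\mathbf u$ satisfies the same hypothesis, so the vectors found below can be taken arbitrarily far out.

\begin{lemma}\label{average}
For every $t>0$ and $M\ge1$, there is an $x\in\langle\mathbf u\rangle$ such that $\|x\|\ge t/100$, and $\sum_{j\le M}|g_j(x)|\le t$ for all successive $g_1,\ldots,g_M\in K$.
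\end{lemma}

\begin{proof}
Fix $r\in\mathcal R$ with $Q=Q_r\ge M$. By richness, there are $0<\delta\le t/(100MQ)$ and a subsequence $(w_n)$ of $\mathbf u$ with $\delta/2\le\|w_n\|\le\delta$. By Ramsey's theorem and a diagonal argument, we may assume that for all $L$ and $p$ the limits
$$\lambda(L)=\lim\|w_A\|,\qquad\lambda_p(L)=\lim|w_A|_p\qquad(|A|=L,\ \min A\to\infty)$$
exist. They are nondecreasing in $L$. Also $\lambda(L+1)\le\lambda(L)+\delta$, and $\lambda$ is unbounded by~\eqref{lower}. So we can fix $L$ with
$$t/(4M)\le\lambda(L)\le t/(3M).$$
Note that $L\ge\lambda(L)/\delta\ge Q$. We show that $\lambda(ML)>t/100$.

Let $p\ge r$ and $k\le N_r$. Half the sum of $k$ successive elements of $K_p$ lies in $K_{p+1}$, because $kN_p\le N_{p+1}$. Hence $\lambda(kL')\ge k\lambda_p(L')/2$ for all $L'$. For $1\le L'\le L$, taking $k=\min\{\lfloor ML/L'\rfloor,N_r\}$ gives
\begin{equation}\label{repeat}
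\lambda_p(L')\le\Big(\frac{4L'}{ML}+\frac2{N_r}\Big)\lambda(ML)\qquad(p\ge r).
\end{equation}

Choose $p_1\le\cdots\le p_L$ and $A=\{n_1<\cdots<n_L\}$ as follows. First take $p_k$ with $\sum_{l<k}\|w_{n_l}\|_{l_1}\le2^{p_k}\delta$. Then take $n_k$ so large that $|w_B|_p\le\lambda_p(|B|)+\delta$ whenever $p\le p_k$, $|B|\le L$ and $\min B\ge n_k$. Take $n_1$ so large that also $\|w_A\|\ge\lambda(L)-\delta$. Then
\begin{equation}\label{uniform}
|w_B|_p\le\lambda_p(|B|)+3\delta\qquad\mbox{for all $B\subseteq A$ and all $p$.}
\end{equation}
Indeed, among the $n_k\in B$ with $p_k<p$, the last contributes at most $\delta$, and the others together at most $2^{-p}2^{p_k}\delta\le\delta$, where $n_k$ is the last. The remaining elements of $B$ contribute at most $\lambda_p(|B|)+\delta$.

Now evaluate any $f\in K$ at $w_A$, using Lemma~\ref{tree}. A term of kind (a) contributes at most $\delta$. Since $2^{-r}\sum_\nu\pm g_\nu\in K$ when the sum is over the terms of kind (c), these contribute at most $2^{-r}\|w_A\|\le\|w_A\|/4$ in total. Let $L_\nu$ be the number of $n\in A$ such that the ranges of $w_n$ and $g_\nu$ meet. Then $\sum_\nu L_\nu\le L+Q\le2L$. Applying~\eqref{uniform} and~\eqref{repeat} to the terms of kind (b), and taking the supremum over $f$, we get
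$$\tfrac34\|w_A\|\le3Q\delta+\Big(\frac8M+\frac{2Q}{N_r}\Big)\lambda(ML)\le3Q\delta+\frac{10}M\lambda(ML).$$
Hence $10\lambda(ML)\ge3t/16-4MQ\delta>t/10$, as claimed.

Finally, let $x=w_B$ with $|B|=ML$ and $\min B$ large. Then $\|x\|\ge t/100$, and $x$ is a sum of $M$ successive vectors of norm at most $t/(2M)$. At most $2M$ pairs of such a vector and a $g_j$ have ranges that meet. So $\sum_j|g_j(x)|\le t$.
\end{proof}

\begin{lemma}\label{pair}
For $p\in\mathcal R$ and $t>0$, there are $y\in\langle\mathbf u\rangle$ and $f\in K_p$, with $f$ supported in the range of $y$, such that:
\begin{enumerate}
\item $\|y\|\le3t$ and $t/200\le f(y)\le t/200+t/N_p$;
\item $|h(y)|\le3t\,2^{-\min\{p,q\}}$ whenever $h\in K_q$ and $q\notin[p,2p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=N_p$ and $\tau=2^pt/N$. Choose $q_1\le\cdots\le q_N$ and successive $x_1,\ldots,x_N\in\langle\mathbf u\rangle$ in turn. We require that $\sum_{l<k}\|x_l\|_{l_1}\le2^{q_k}\tau$, and that $x_k$ satisfy Lemma~\ref{average} with $\tau$ in place of $t$ and $M=N_{2q_k}^2$. Put $y=\sum_kx_k$.

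Let $h\in K_q$, and let $n_h$ be the number of $x_k$ whose range meets that of $h$. If $q_k\ge q$, then $|h(x_k)|\le2^{-q}\tau$. The $x_k$ with $q_k<q$ contribute at most $2\tau$ together, as in the proof of~\eqref{uniform}. Thus
$$|h(y)|\le2\tau+2^{-q}n_h\tau.$$
For $q\ge2p$ this is at most $2\cdot2^{-p}t$.

Next expand any $h\in K$ by Lemma~\ref{tree} with $r=p$. Each term is at most $2\tau+2^{-p}n_{g_\nu}\tau$ in modulus at $y$, and $\sum_\nu n_{g_\nu}\le2N$. So
$$|h(y)|\le2Q_p\tau+2t\le3t.$$
If $h\in K_q$ with $q<p$, every term gains a factor $2^{-q}$; for kind (c), note that $4^{-p}\le2^{-q}2^{-p}$. This proves (2) and the bound on $\|y\|$.

Choose $x_k^*\in K$ supported in the range of $x_k$, with $\tau/200\le x_k^*(x_k)\le\tau$. The values at $y$ of the functionals $2^{-p}\sum_{k\le l}x_k^*\in K_p$ increase with $l$ in steps of at most $t/N$, and reach $t/200$. Let $f$ be the first one that does.
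\end{proof}

\begin{proposition}\label{conditional}
Let $\mathbf u,\mathbf v$ be sequences of successive vectors whose sequences of norms are rich, and let $\varepsilon>0$. There are $y\in\langle\mathbf u\rangle$ and $z\in\langle\mathbf v\rangle$ with
$$\|y+z\|\ge1/200,\qquad\|y-z\|\le\varepsilon.$$
\end{proposition}

\begin{proof}
Fix $r\in\mathcal S$ with $20\cdot2^{-r/2}\le\varepsilon$. Put $n=N_r$ and $t=2^{r/2}/n$. Using Lemma~\ref{pair} with this $t$, choose pairs $(y_i,f_i)$ for $1\le i\le n$, with the $y_i$ successive and with index
$$p_i=\sigma(r,f_1,\ldots,f_{i-1}).$$
Take $y_i\in\langle\mathbf u\rangle$ for even $i$, and $y_i\in\langle\mathbf v\rangle$ for odd $i$. Let $y$ and $z$ be the sums over even and odd $i$, respectively. Since $2^{-r/2}\sum_if_i\in K_{r/2}$, we have $\|y+z\|\ge1/200$. Put $x=y-z=\sum_i(-1)^iy_i$.

Consider a segment $g=\pm J(h_1+\cdots+h_l)$ of type $r$, with $h_k\in K_{q_k}$ and $q_k=\sigma(r,h_1,\ldots,h_{k-1})$. All $q_k$ and $p_i$ lie in $\mathcal R$ and are at least $n$. If $q_k\ne p_i$, then $q_k\notin[p_i,2p_i)$, so $|Jh_k(y_i)|\le3t2^{-n}$. These terms total at most $3t$. By injectivity of $\sigma$, the pairs with $q_k=p_i$ are those with $k=i\le k_0$ for some $k_0$, and $h_k=f_k$ for $k<k_0$. The index $k_0$, and the at most two indices $k<k_0$ for which $J$ cuts the range of $f_k$, contribute at most $3t$ each. The other nonzero terms form an alternating sum of consecutive numbers $f_k(y_k)$, which has modulus at most $t/200+t$. So $|g(x)|\le14t$.

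Next let $g\in K_q$ with $q\ge r$, and let $n_g$ be the number of $y_i$ whose range meets that of $g$. At most one $i$ has $q\in[p_i,2p_i)$. So $|g(x)|\le3t+3t2^{-r}n_g$.

Thus, for $f\in K$, every term in Lemma~\ref{tree} is at most $14t+3t2^{-r}n_{g_\nu}$ in modulus at $x$. Since $\sum_\nu n_{g_\nu}\le2n$ and $2^rQ_r\le n$,
$$|f(x)|\le14Q_rt+6t2^{-r}n\le20t2^{-r}n=20\cdot2^{-r/2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The space $X$ is a dense proper linear subspace of $\R^\omega$, and its translation action is turbulent (cf.~\cite[Section 3.3]{HjB}). So $\R^\omega/X$ is not essentially countable. If it is not HI, then Lemma~\ref{split}, applied to this action, gives a splitting map
$$T(\xi)=b+\sum_n\xi(n)u_n.$$
Here the $u_n$ are successive and $|T|_n=\|u_n\|$. Apply Proposition~\ref{conditional} to tails of $(u_{2n})$ and $(u_{2n+1})$. We get finite sets $A_k$ of even numbers and $B_k$ of odd numbers, with the sets $A_k\cup B_k$ successive, such that
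$$\|u_{A_k}-u_{B_k}\|\le2^{-k},\qquad\|u_{A_k}+u_{B_k}\|\ge1/200.$$
Let $A=\bigcup_kA_k$ and $B=\bigcup_kB_k$. The first inequality gives $A\,E_T\,B$. Since $E_T$ is a product, $A\,E_T\,\emptyset$. So $\|u_{A_k}\|\to0$, and hence $\|u_{B_k}\|\to0$. This contradicts the second inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
Neither $E_1$ nor $E_0^\omega$ is essentially countable, and each is bireducible with its square. So neither reduces to $E$. A $c_0$-equality is either reducible to $E_0$ or above $E_0^\omega$ (see~\cite{F3} or~\cite[Chapter 16]{Kan}), which settles that case.

If $E=E_I$, then $I=\Exh(\mu)$ for some $\mu$ by Solecki's theorem. Suppose $\mu(\{n\})\to0$ on some $B\notin I$. By lower semicontinuity, $B$ is a disjoint union of two sets outside $I$. The restrictions of $I$ to them are tall, and the product of the two induced relations reduces to $E$. This is impossible. So $I$ is the family of null sets of the sequence $(\mu(\{n\}))$. If this sequence were rich, we would have $E_0^\omega\le_BE$. Hence $I$ is generated by one set and the finite sets, and $E\le_BE_0$.
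\end{proof}

\section{The Exactness Theorem on TSI actions}

We return to the setting of section 3. For a general cube, $\phi\xi$ and $\phi\eta$ may lie in the same orbit although the finite changes leading from $\xi$ to $\eta$ do not converge in that orbit. In this section we remove such coincidences.

\begin{definition}
A rich cube is \textit{wide} if there is an $\varepsilon_0>0$ such that all its rich subcubes have diameter greater than $\varepsilon_0$.
\end{definition}

Rich subcubes of a wide cube are wide, with the same $\varepsilon_0$. A wide cube $\phi$ has pairs at every small scale: for $0<t\le\varepsilon_0$ and $m\in\omega$,
\begin{equation}\label{scales}
\mbox{some $\xi E_0\eta$ with $\xi|m=\eta|m$ satisfy $t/2\le d(\phi\xi,\phi\eta)\le t$.}
\end{equation}
To see this, freeze the coordinates $n$ with $n<m$ or $|\phi|_n\ge t/2$. The resulting subcube is rich, so it contains an $E_0$-related pair at distance greater than $\varepsilon_0$. Pass from one point to the other a coordinate at a time, and stop when the distance first reaches $t/2$.

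\begin{theorem}[Exactness Theorem]\label{exact}
Every wide cube has a rich subcube $\phi$ such that $E_\phi=E_D$ for a block metric $D\ge d_\phi$ on $2^\omega$.
\end{theorem}

\begin{proof}
We pass to rich subcubes several times, always keeping the name $\phi$. First define admissible metrics $\rho_\alpha$ for $\alpha<\omega_1$. Let
$$\rho_0(x,y)=\sup_U|d(x,U)-d(y,U)|,$$
where $U$ ranges over the nonempty open subsets of $Y$. It suffices to use a countable base, so $\rho_0$ is Borel. It separates points because the action is continuous. For $\alpha>0$, let $\rho_\alpha=\sup\{\rho_{\beta,k}:\beta<\alpha,\ k\ge1\}$, where
$$\rho_{\beta,k}(x,y)=\min\Big\{1,\inf_{h\in\Gamma}\big(\|h\|+k\rho_\beta(hx,y)\big)\Big\}.$$
The infimum is unchanged if $h$ ranges over $H$. Since $\|\cdot\|$ is invariant under conjugation, $\rho_{\beta,k}$ is admissible, and $\rho_\beta\le\rho_{\beta,k}\le k\rho_\beta$. So $\rho_\alpha$ increases with $\alpha$.

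\begin{claim}
There is an $\alpha_0$ such that, for comeager many $\xi$, we have $\rho_{\alpha_0}=d$ on the orbit of $\phi\xi$.
\end{claim}

\noindent\emph{Proof of Claim 1.}
For $h\in\Gamma$ and rational $q$, the Borel sets $\{\xi:\rho_\alpha(h\phi\xi,\phi\xi)>q\}$ increase with $\alpha$. By the countable chain condition, they are eventually constant modulo meager sets. So for some $\alpha_0$ and comeager many $\xi$, the metrics $\rho=\rho_{\alpha_0}$ and $\rho_{\alpha_0+1}$ agree on all pairs $(h\phi\xi,\phi\xi)$ with $h\in\Gamma$. By density and invariance, they agree on the orbit of $\phi\xi$.

Let $x,y$ be in this orbit, with $\rho(x,y)<r<1$. Then $\rho_{\alpha_0,k}(x,y)<r$ for all $k$, so we can find $h$ with $\|h\|<r$ and $\rho(hx,y)$ as small as we like. Iterating gives $h_0,h_1,\ldots$ with $\sum_n\|h_n\|\le r$ and $\rho(h_n\cdots h_0x,y)\to0$. The products converge to some $h$ with $\|h\|\le r$ and $\rho(hx,y)=0$. So $d(x,y)\le r$.
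\hfill\mbox{Claim 1.} $\Box$
\vskip 3mm

By Lemma~\ref{regular}, respecting richness, we may assume the following. The conclusion of Claim 1 holds for every $\xi$. The cube $\phi$ is $\rho_\alpha$-regular for all $\alpha\le\alpha_0$. The functions $\xi\mapsto d(h\phi\xi,U)$ are continuous, for $h\in\Gamma$ and basic open $U$.

Say that $\rho$ \textit{controls} $\phi$ if there is a $t>0$ with the following property: whenever $\xi_mE_0\eta_m$, $\xi_m|m=\eta_m|m$ and $d(\phi\xi_m,\phi\eta_m)<t$ for all $m$,
$$\rho(\phi\xi_m,\phi\eta_m)\to0\ \Longrightarrow\ d(\phi\xi_m,\phi\eta_m)\to0.$$
Control passes to subcubes with the same $t$, and $\rho_{\alpha_0}$ controls $\phi$. Let $\alpha$ be least such that $\rho_\alpha$ controls some rich subcube. Replace $\phi$ by that subcube, and fix a witness $t_0$.

\begin{claim}
Passing to a rich subcube, we may assume that $|\phi|_n<t_0/2$ for all $n$, and that $(\xi,\eta)\mapsto\rho_\alpha(h\phi\xi,\phi\eta)$ is lower semicontinuous for each $h\in\Gamma$.
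\end{claim}

\noindent\emph{Proof of Claim 2.}
Define the $\rho_\beta$-size of a coordinate as $|\phi|_n$ was defined, with $\rho_\beta$ in place of $d$. Let $\beta<\alpha$, so that $\rho_\beta$ does not control $\phi$. Then for each $t$ there is an $s>0$ such that, arbitrarily far out, there are $E_0$-related pairs with $d$-distance in $(s,t)$ and arbitrarily small $\rho_\beta$-distance. Use such pairs as edges. By regularity, we get a rich subcube with summable $\rho_\beta$-sizes.

This subcube is wide. So, by~\eqref{scales}, for every $t\le\varepsilon_0$ there are pairs in $\phi$, arbitrarily far out, with $d$-distance in $[t/2,t]$ and arbitrarily small $\rho_\beta$-distance. These scales no longer depend on $\beta$. Since $\alpha$ is countable and the $\rho_\beta$ increase, a diagonal choice of edges gives a rich subcube whose $\rho_\beta$-sizes are summable for all $\beta<\alpha$ at once. Freeze the coordinates with $|\phi|_n\ge t_0/2$.

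We check by induction on $\beta\le\alpha$ that $\rho_\beta(h\phi\xi,\phi\eta)$ is lower semicontinuous, and that $\phi$ is continuous into $(Y,\rho_\beta)$ if $\beta<\alpha$. For $\beta=0$, the function $\rho_0(h\phi\xi,\phi\eta)$ is a supremum of continuous functions. The same holds for $\beta>0$ by the induction hypothesis, because $\rho_{\gamma,k}\le k\rho_\gamma$. If $\beta<\alpha$ and $\xi|m=\eta|m$, then $\rho_\beta(\phi\xi,\phi\eta)$ is at most the sum of the $\rho_\beta$-sizes of the coordinates $n\ge m$. This is clear for $\xi E_0\eta$, and follows in general by lower semicontinuity. So $\phi$ is $\rho_\beta$-continuous.
\hfill\mbox{Claim 2.} $\Box$
\vskip 3mm

Write $\rho=\rho_\alpha$. We stabilize once more, respecting richness, inside a set on which all the functions $z\mapsto\rho(h\phi(pz),\phi(p'z))$ are continuous. At step $j$, fix a tail $z^*$ in this set and lengthen $w_j$ along it. For the first $j$ elements $h\in\Gamma$ and all pairs of $j$th stems, we can arrange two things. On equal tails, the distance exceeds its value at $z^*$ by at most $2^{-j}$. On arbitrary pairs of tails, it falls below that value by at most $2^{-j}$, by lower semicontinuity. So the new cube satisfies
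\begin{equation}\label{diag}
\rho(h\phi(az),\phi(bz))\le\rho(h\phi(az'),\phi(bz''))+2^{1-j}
\end{equation}
for these $h$, all $a,b\in2^j$, and all $z,z',z''$.

For $\xi,\eta\in2^\omega$, let $y_j$ be the image under $\phi$ of the point that agrees with $\xi$ below $j$ and with $\eta$ from $j$ on. We show that $\xi E_\phi\eta$ iff $(y_j)$ is $d$-Cauchy. If it is Cauchy, it converges in the orbit of $y_0=\phi\eta$, and its limit is $\phi\xi$.

Conversely, let $\xi E_\phi\eta$ and $\varepsilon>0$. Choose $h\in\Gamma$ with $\rho(h\phi\xi,\phi\eta)<\varepsilon$. By~\eqref{diag}, we have $\rho(hy_j,\phi\eta)<2\varepsilon$ for large $j$, and so $\rho(y_j,\phi\xi)<3\varepsilon$. Thus $(y_j)$ is $\rho$-Cauchy. Its steps have $d$-length less than $t_0/2$. If it were not $d$-Cauchy, there would be $0<s<t_0/2$ and arbitrarily large $m<n$ with $s\le d(y_m,y_n)<t_0$. This contradicts control.

Finally, put $D(u,v)=\max_Jd_\phi(u|J,v|J)$, where $J$ ranges over the subintervals of the domain of $u,v$. This is a block metric. By regularity, $(y_j)$ is $d$-Cauchy iff $\xi E_D\eta$.
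\end{proof}

\section{The Basis Theorem}

We now prove Theorem~\ref{C}. Throughout this section, $E\le_BF$ is not essentially countable, and no HI relation is Borel reducible to $E$. There are two cases, according to whether a wide cube lies below $E$.

\subsection{No wide cube}

\begin{proposition}\label{narrow}
If no wide cube $\phi$ satisfies $E_\phi\le_BE$, then $E_0^\omega\le_BE$.
\end{proposition}

\begin{proof}
By Theorem~\ref{cube}, choose a rich cube $\phi_0$ with $E_{\phi_0}\le_BE$. Suppose a rich cube $\phi_k$ with $E_{\phi_k}\le_BE$ is given. Then $E_{\phi_k}$ is neither essentially countable nor HI. By Theorem~\ref{cube}, there are rich cubes $\psi_k,\phi_{k+1}$ and a Borel reduction $\chi_k$ of $E_{\psi_k}\times E_{\phi_{k+1}}$ to $E_{\phi_k}$. After a stabilization that respects richness, $\chi_k$ is continuous. By uniform continuity, after fixing finitely many coordinates of $\phi_{k+1}$, the maps
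$$z\mapsto\chi_i(x_i,\chi_{i+1}(x_{i+1},\ldots\chi_k(x_k,z)\ldots))\qquad(i\le k)$$
have oscillation at most $2^{-k}$, for all $x_i,\ldots,x_k$. Letting $k\to\infty$, we get continuous maps $z_i:(2^\omega)^\omega\to2^\omega$ such that $z_i(x)$ depends only on $(x_k)_{k\ge i}$, and $z_i(x)=\chi_i(x_i,z_{i+1}(x))$. The map $\Psi=\phi_0z_0$ has the following properties:
\begin{enumerate}
\item[(a)] if $\Psi(x)F\Psi(y)$, then $x_kE_{\psi_k}y_k$ for all $k$;
\item[(b)] the converse holds if $x_k=y_k$ for all but finitely many $k$.
\end{enumerate}
Identify $(2^\omega)^\omega$ with $2^\omega$ by a partition of $\omega$ into infinite sets $B_k$. By Lemma~\ref{regular}, respecting the richness of every $\psi_k$, we may assume that $\Psi$ is a cube. Note that $E_\Psi\le_BE$.

Fix $k$, and let $\Psi_k(\xi)=\Psi(\xi\cap B_k)$. This subcube is rich, by (a), (b) and Corollary~\ref{intrinsic}. There are $\delta>0$ and $N$ such that, for words $u,v$ on an interval beyond $N$ that agree off $B_k$,
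\begin{equation}\label{context}
d_{\Psi_k}(u,v)\le\delta\ \Longrightarrow\ d_\Psi(u,v)\le2^{-k}.
\end{equation}
Otherwise, take counterexamples for $\delta=2^{-m}$, $m\in\omega$, on successive intervals, and let $T$ have them as its nondegenerate edges. The range of $\Psi_kT$ lies in one orbit, by Lemma~\ref{null}(1). All values of $T$ agree off $B_k$, so by (a) and (b) the range of $\Psi T$ also lies in one orbit. But $\limsup_n|\Psi T|_n\ge2^{-k}$, contradicting Lemma~\ref{null}(2).

Since $\Psi_k$ is not wide, it has a rich subcube $\Psi_kT_k$ of diameter at most $\delta/2$. Freezing finitely many edges, we may assume that all values of $T_k$ agree below some $N'\ge N$ at which the regularity error of $\Psi_k$ is at most $\delta/2$. Suppose $\xi E_0\eta$, and let $x,y$ agree with each other off $B_k$, and with $T_k(\xi),T_k(\eta)$ respectively on $B_k$. Then~\eqref{context} gives
\begin{equation}\label{column}
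d(\Psi x,\Psi y)\le2^{-k}.
\end{equation}

By Lemma~\ref{null}(2), the relation $E_{\Psi_kT_k}$ has meager classes, so it is meager. It also contains $E_0$. Cover it by increasing symmetric closed nowhere dense sets. Choose edges $(a_n^0,a_n^1)$ so that, for all prefixes $p,p'$, the product of the cylinders of $pa_n^0$ and $p'a_n^1$ misses the $n$th set. This gives an additive reduction of $E_0$ to $E_{\Psi_kT_k}$. Composing $T_k$ with it, we may assume that $E_{\Psi_kT_k}=E_0$, while keeping~\eqref{column}.

For $x\in(2^\omega)^\omega$, let $\kappa(x)$ agree with $T_k(x_k)$ on $B_k$ for each $k$. If $\kappa(x)E_\Psi\kappa(y)$, then $xE_0^\omega y$ by (a). Conversely, if $xE_0^\omega y$, change $x_k$ to $y_k$ for $k=0,1,\ldots$ in turn. By~\eqref{column}, the images form a $d$-Cauchy sequence in one orbit, and its limit is $\Psi\kappa(y)$. So $\kappa$ reduces $E_0^\omega$ to $E_\Psi$.
\end{proof}

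\subsection{A wide cube}

\begin{proposition}\label{gowers}
If some wide cube $\phi$ satisfies $E_\phi\le_BE$, then $E_I\le_BE$ for some tall analytic P-ideal $I$.
\end{proposition}

\begin{proof}
By Theorem~\ref{exact}, we may assume that $E_\phi=E_D$ for a block metric $D\ge d_\phi$. From now on we consider additive maps into $(2^\omega,D)$, and also their tails $T_{\ge n}$, obtained by deleting the first $n$ edges. A tail can be completed by a degenerate first edge. Write $T'\preceq T$ if $T'=TU$ for an additive $U$. Let $T[n]$ be the set of words $a_0^{i_0}\cdots a_{n-1}^{i_{n-1}}$ formed from the first $n$ edges.

Let $T$ be rich. By Corollary~\ref{intrinsic}, $\phi T$ is a rich cube. This has two consequences.
\begin{enumerate}
\item[(A)] Some $u,v\in T[n]$, for some $n$, have $D(u,v)>\varepsilon_0$. As in~\eqref{scales}, it follows that for each $0<t\le\varepsilon_0$ there are $n$ and $u,v\in T[n]$ with $t/2\le D(u,v)\le t$.
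\item[(B)] Some $T'\preceq T$ splits. Indeed, $E_T$ is neither essentially countable nor HI, so Lemma~\ref{split} applies to the pullback of $D$ under $T$.
\end{enumerate}

We use the following \textit{fusion}. Let $(t_k)$ list each $2^{-i}\varepsilon_0$ infinitely often, and start with a rich $T_0$. At step $k$, we are free to choose any rich $T_k'\preceq T_k$. By (A), we then take $u,v\in T_k'[n]$ with $t_k/2\le D(u,v)\le t_k$ as the $k$th edge of a new map $W$, and put $T_{k+1}=(T_k')_{\ge n}$. The map $W$ is rich, and $W_{\ge k}\preceq T_k'$ for all $k$.

A \textit{position} is a quadruple $p=(x,y,x',y')$ of words on a common interval. Let $T$ start where $p$ ends, and let $A\subseteq\omega$. A \textit{$(T,A)$-extension} of $p$ is obtained by appending the four words of $T[n]$ given by some $\xi,\eta,\xi',\eta'\in2^n$ such that
\begin{equation}\label{move}
\xi'=\xi\mbox{ and }\eta'=\eta\mbox{ on $A$},\qquad\xi'=\eta'\mbox{ off $A$}.
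\end{equation}
We allow $n=0$. Given $\varepsilon,\delta>0$, call $p$ \textit{bad} if $D(x,y)<\delta$ and $D(x',y')>\varepsilon$. Call $T$ \textit{$(\varepsilon,\delta)$-good} if, for every $A$, no $(T,A)$-extension of the empty position is bad. Goodness passes to tails and to all $T'\preceq T$.

Say that $p$ \textit{accepts} $T$ if $p$ has a bad $(V,B)$-extension whenever $V\preceq T$ is rich both on $B$ and on its complement. Say that $p$ \textit{rejects} $T$ if it accepts no rich $T'\preceq T$. Both properties pass to all $T'\preceq T$, and a bad position accepts everything.

\setcounter{claim}{0}
\begin{claim}
For all $\varepsilon,\delta$ and every rich $T$, there is a rich $T'\preceq T$ that is $(\varepsilon,\delta)$-good or is accepted by the empty position.
\end{claim}

\noindent\emph{Proof of Claim 1.}
By fusion, find a rich $R\preceq T$ such that each quadruple from $R[k]$ either accepts or rejects $R_{\ge k}$. Call the quadruple \textit{accepting} or \textit{rejecting} accordingly. We may assume that the empty position is rejecting.

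Let $p$ be a rejecting quadruple from $R[k]$, let $S\preceq R_{\ge k}$ be rich, and let $A\in\{\emptyset,\omega\}$. We find a rich $S'\preceq S$ such that all $(S',A)$-extensions of $p$ are rejecting. Since $p$ does not accept $S$, there is a $V\preceq S$, rich on a set $B$ and on its complement, such that $p$ has no bad $(V,B)$-extension. No $(V,B)$-extension of $p$ is accepting, for otherwise it would have a bad extension along the corresponding tail of $(V,B)$. So all of them are rejecting. Obtain $S'$ from $V$ by freezing the edges off $B$ if $A=\omega$, and the edges in $B$ if $A=\emptyset$. Then every $(S',A)$-extension is a $(V,B)$-extension, as required. The property obtained passes to all $S''\preceq S'$.

Now build $W\preceq R$ by fusion, so that all $(W,A)$-extensions of the empty position are rejecting, for all $A$. At each step only finitely many such positions have been formed. Apply the preceding paragraph to each of them, with both $\emptyset$ and $\omega$. An extension by the next edge is of one of these two types, so it is again rejecting. Rejecting positions are not bad, so $W$ is good.
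\hfill\mbox{Claim 1.} $\Box$
\vskip 3mm

\begin{claim}
For every $\varepsilon$ and every rich $T$, some rich $T'\preceq T$ is $(\varepsilon,\delta)$-good for some $\delta>0$.
\end{claim}

\noindent\emph{Proof of Claim 2.}
Suppose not. Adding a degenerate first edge preserves goodness, so the statement also fails for all tails of $T$. By Claim 1 and fusion, there is a rich $W\preceq T$ such that, for each $k$, the empty position accepts $W_{\ge k}$ with parameters $(\varepsilon,2^{-k})$. By (B), some $V\preceq W$ splits. Let $A$ be the set of even numbers. Every tail of $(V,A)$ gives a bad extension of the empty position, and $\delta$ tends to $0$ geometrically as the tail moves out.

Concatenate such extensions on successive intervals. We get $\xi,\eta,\xi',\eta'\in2^\omega$ satisfying~\eqref{move}, such that $\xi E_V\eta$ holds but $\xi'E_V\eta'$ fails. This is impossible, because $E_V$ is a product.
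\hfill\mbox{Claim 2.} $\Box$
\vskip 3mm

By Claim 2 and a final fusion, there are a rich $W$ and numbers $\delta_k>0$ such that $W_{\ge k}$ is $(2^{-k},\delta_k)$-good for all $k$. Define
$$\mu(B)=\sup\{D(W\xi,W\eta):\xi\triangle\eta\subseteq B\}.$$
This is a lower semicontinuous submeasure with $\mu(\{n\})=|W|_n$. We show that $\xi E_W\eta$ iff $\xi\triangle\eta\in\Exh(\mu)$. The implication from right to left is clear.

Suppose $\xi E_W\eta$, and let $B=\xi\setminus\eta$. Given $k$, choose $m\ge k$ such that the images of $\xi$ and $\eta$ under $W_{\ge m}$ are at distance less than $\delta_k$. Let $\zeta\triangle\zeta'\subseteq B\setminus m$. On $A=\zeta\setminus\zeta'$, the points $\zeta$ and $\zeta\cap\zeta'$ agree with $\xi$ and $\eta$ respectively. Off $A$, they agree with each other. By goodness, $D(W\zeta,W(\zeta\cap\zeta'))\le2^{-k}$. The same holds for $\zeta'$. So $\mu(B\setminus m)\le2^{1-k}$, and $B\in\Exh(\mu)$. By symmetry, $\eta\setminus\xi\in\Exh(\mu)$ as well.

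Finally, apply (A) to tails of $W$ with the edges of size at least $2^{-k}$ frozen. This gives successive finite sets $B_k$ with $\mu(B_k)>\varepsilon_0$ and $\mu(\{n\})<2^{-k}$ for $n\in B_k$. The restriction $I$ of $\Exh(\mu)$ to $\bigcup_kB_k$ is a tall analytic P-ideal, and $E_I\le_BE_W\le_BE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Each of (1)--(3) implies that $E$ is not essentially countable. Conversely, suppose that $E$ is not essentially countable and (3) fails. By propositions~\ref{narrow} and~\ref{gowers}, either (1) holds or $E_I\le_BE$ for a tall analytic P-ideal $I$. If $I$ is $F_\sigma$, then (2) holds. If not, then (1) holds by Solecki's theorem.
\end{proof}

The invariance of $d$ was used throughout sections 3, 5 and 6, and our proof does not extend beyond TSI groups. This leaves the following question.

\begin{question}
Does the Basis Theorem hold for Borel orbit equivalence relations of arbitrary Polish groups?
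\end{question}

\end{document}
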